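\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Strict stability and $L^1$ minimality]{A direct proof that strictly stable constant mean curvature hypersurfaces minimize area in an $L^1$ neighborhood}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small {\sc Abstract.-} We give a short proof of the theorem of Morgan and Ros that a strictly stable constant-mean-curvature hypersurface, with or without boundary, has less area than every other homologous hypersurface which is $L^1$ close to it and encloses the same volume. The proof uses neither existence nor regularity of area minimizers. It works in every dimension and gives a quadratic lower bound for the increase in area.}

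\section{Introduction}

Morgan and Ros \cite{MR} proved that, in a closed manifold of dimension at most $7$, a strictly stable constant-mean-curvature hypersurface $S_0$ uniquely minimizes area for fixed volume in an $L^1$ neighborhood. This is the kind of local minimality needed in $\Gamma$-convergence arguments for phase separation. They reduce the problem to minimality in a tubular neighborhood, due to White \cite{W} and Grosse-Brauckmann \cite{G}. Quantitative versions in all dimensions were later obtained by Acerbi, Fusco and Morini \cite{AFM} in flat tori, by Inauen and Marchese \cite{IM} without volume constraint, and by Chodosh, Engelstein and Spolaor \cite{CES} for smooth isoperimetric regions. All these proofs replace a competitor by the solution of an auxiliary minimization problem, and then depend on the regularity theory of minimizers or almost minimizers.

Here we work with the competitor as it is given. We integrate the region between it and $S_0$ along normal segments, once with weight $1$ and once with weight $2t$, where $t$ is the signed distance. For a graph this gives the height and its square. For an arbitrary competitor both functions, suitably normalized, are bounded in $BV$ by the divergence theorem and Cauchy--Schwarz. Along a sequence of counterexamples they converge to a function $v$ and its square, and $v$ violates strict stability.

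The closest earlier argument is the proof of the quantitative isoperimetric inequality for the Euclidean ball by Hensel and Laux \cite{HL}, which also avoids regularity theory; see \cite{FZ} for a related result on graphs. Our field $X$, the excess $E$, the identity \eqref{identity} and the first of the two integrals are the counterparts of theirs, and go back to work such as Fischer and Hensel \cite{FH}. Hensel and Laux approximate the competitor by a $BV$ graph, mollify the graph, estimate the error of each step, and expand in spherical harmonics. The compactness of the second integral makes all these steps unnecessary, and the boundary of $S_0$ requires no separate argument. Normalizing a sequence of counterexamples to obtain a bad variation is the classical indirect method for sufficiency theorems; see Hestenes \cite{H} and Grabovsky and Mengesha \cite{GM}. Inequality \eqref{bv} is a form of the $BV$ estimate for slices of Jerrard and Soner \cite{JS} and Ambrosio and Kirchheim \cite{AK}.

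For functions of bounded variation we refer to \cite{AFP}. Beyond their basic calculus we need three textbook facts \cite[Cor.~3.49, Thm.~3.23, Thm.~3.103]{AFP}. \emph{Sobolev inequality:} on a bounded Lipschitz open set $D$ of dimension $n$, $BV(D)$ embeds continuously in $L^{n/(n-1)}(D)$. \emph{Compactness:} a bounded sequence in $BV$ has a subsequence converging in $L^1_{\rm loc}$. \emph{Slicing:} for an integrable function $f(x,t)$, the total variation of $\partial_t f$ is the integral in $x$ of the total variation of $f(x,\cdot)$.

\section{The proof}

Let $M$ be a smooth closed Riemannian manifold of dimension $n\geq 2$. Let $S_0$ be a smooth compact embedded hypersurface, possibly with boundary, oriented by a unit normal $\nu_0$, with constant mean curvature $H=\dv_{S_0}\nu_0$. A \emph{competitor} is a rectifiable hypersurface $S$ with integer multiplicities, unit normal $\nu$ and finite area $A(S)$, such that $S-S_0$ bounds a region of net volume $0$. This means that there is an integer-valued $w\in L^1(M)$, the multiplicity of the region, with $\int_M w=0$ and
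\begin{equation}\label{div}
\int_S W\cdot\nu-\int_{S_0}W\cdot\nu_0=\int_M w\,\dv W
\end{equation}
for all smooth vector fields $W$. Areas and integrals over $S$ count multiplicity. Thus $w\in BV(M)$, and $|Dw|$ is at most the sum of the area measures of $S$ and $S_0$. We put $\|S-S_0\|_{L^1}=\int_M|w|$. If $S$ and $S_0$ bound regions $\Omega$ and $\Omega_0$ of equal volume, then $w=1_\Omega-1_{\Omega_0}$.

Let $q=|II|^2+\mathrm{Ric}(\nu_0,\nu_0)$. We assume that the second variation $Q(v)=\int_{S_0}(|\nabla v|^2-qv^2)$ is positive for all smooth $v\neq0$ with mean zero and zero boundary values. Then for some $\lambda>0$
\begin{equation}\label{stable}
Q(v)\geq 2\lambda\int_{S_0}v^2\qquad\text{whenever } v\in W^{1,2}_0(S_0),\quad \int_{S_0}v=0.
\end{equation}
Indeed, the infimum of $Q$ over such $v$ with $\int v^2=1$ is attained by a solution of a linear Dirichlet problem, which is smooth.

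Extend $S_0$ slightly past its boundary to an open hypersurface $\Sigma$, with $\Sigma=S_0$ if there is no boundary. Choose $r>0$, with $\lambda r^2<2$, so that the normal coordinates $(x,t)\mapsto\exp_x(t\nu_0)$ are valid on a neighborhood of the closure of $N$, where
\[
N=\Sigma\times(-r,r)\ \supset\ Z=(S_0\setminus\partial S_0)\times(-r,r).
\]
The volume element is $J\,dx\,dt$ with $J=1+O(|t|)$. In $Z$ the parallel hypersurfaces have mean curvature $\dv\partial_t=H-qt+O(t^2)$. Fix $\chi\in C_c^\infty(-r,r)$ with $0\leq\chi\leq1-\lambda t^2/2$ and $\chi=1-\lambda t^2/2$ near $0$. Let $X=\chi(t)\partial_t$ in $Z$ and $X=0$ elsewhere. Then
\begin{equation}\label{divX}
\dv X=H-(q+\lambda)t+O(t^2)\qquad\text{in } Z.
\end{equation}

Although $X$ jumps across the side of $Z$, we may integrate by parts with $X$ and its $C^1$ multiples, using the pointwise divergence. To see this, multiply by cutoff functions of $x$ increasing to $1$ on $S_0\setminus\partial S_0$. Their derivatives along $X$ vanish, so dominated convergence applies. In the same way, cutoff functions of $t$ allow fields orthogonal to $\partial_t$ to jump to zero at $t=\pm r$.

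The \emph{excess} of a competitor is $E=\int_S e$, where $e=1-X\cdot\nu$. By \eqref{div} and $\int_M w=0$,
\begin{equation}\label{identity}
A(S)-A(S_0)=E+\int_M w\,(\dv X-H).
\end{equation}
Outside $Z$ we have $e=1$. Throughout $N$ we have $e\geq\lambda t^2/2$ and $e\geq1-|\nu\cdot\partial_t|\geq|\nu'|^2/2$, where $\nu'$ is the component of $\nu$ orthogonal to $\partial_t$. Hence
\begin{equation}\label{excess}
A(S\setminus Z)\leq E,\qquad \int_{S\cap N}t^2\leq \frac{2E}{\lambda},\qquad \int_{S\cap N}|\nu'|^2\leq 2E.
\end{equation}

The excess also controls the region between $S$ and $S_0$. When dealing with a sequence of competitors we omit the index, and $C$ denotes constants independent of it.

\begin{proposition}\label{prop}
Consider a sequence of competitors with $\|S-S_0\|_{L^1}\to0$ and $\limsup A(S)\leq A(S_0)$. Then $E\to0$,
\begin{equation}\label{weak}
\int_{S\cap N}\varphi\to\int_{S_0}\varphi\qquad\text{for every }\varphi\in C^1(\overline N),
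\end{equation}
and
\begin{equation}\label{bulk}
\begin{gathered}
\int_{M\setminus Z}|w|+\int_Z t^2|w|=o(E),\\
\int_Z|tw|=O(E),\qquad \int_M|w|=O(\sqrt E).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{identity}, $E\to0$. By \eqref{div} for $\varphi X$, the two integrals in \eqref{weak} differ by $\int_{S\cap N}\varphi e+\int_Z w\dv(\varphi X)$, which tends to $0$.

Since $w$ is integer valued, the volume of $\{w\neq0\}$ tends to $0$. If $D$ is a fixed Lipschitz open set and $f\in BV(D)$ vanishes wherever $w$ does, the H\"older and Sobolev inequalities give
\[
\int_D|f|\leq o(1)\Big(\int_D|Df|+\int_D|f|\Big),
\]
and the last term can be absorbed on the left. Apply this to $w$ on $M\setminus\overline Z$ and to $t^2w$ on $Z$. Writing $m_k=\int_Z|t|^k|w|$, we get from \eqref{excess}
\[
\int_{M\setminus Z}|w|=o(E),\qquad m_2=o(E+m_1).
\]
For $k=0,1$, the field $t|t|^kX$ vanishes on $S_0$ and has divergence $(k+1)|t|^k+O(|t|^{k+1})$ in $Z$. Integrating this divergence against $|w|$ and using $\big|D|w|\big|\leq|Dw|$, we obtain
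\[
m_k\leq\int_{S\cap Z}|t|^{k+1}+Cm_{k+1}.
\]
For $k=1$ this gives $m_1\leq CE+Cm_2$, so $m_1=O(E)$ and $m_2=o(E)$. For $k=0$ it then gives $m_0=O(\sqrt E)$, by Cauchy--Schwarz and \eqref{excess}.
\end{proof}

The following statement contains \cite[Thm.~2]{MR}.

\begin{theorem}\label{main}
Let $M$ be a smooth closed Riemannian manifold of any dimension $n\geq2$. Suppose that the smooth compact oriented hypersurface $S_0\subset M$, with or without boundary, has constant mean curvature and positive second variation for fixed volume and boundary. Then there are $c,\delta>0$ such that every competitor $S$ with $\|S-S_0\|_{L^1}<\delta$ satisfies
\[
A(S)\geq A(S_0)+c\,\|S-S_0\|_{L^1}^2.
\]
In particular $A(S)>A(S_0)$ unless $S=S_0$.
\end{theorem}

\begin{proof}
Otherwise there are competitors $S=S_i$ with
\[
0<\|S-S_0\|_{L^1}<1/i,\qquad A(S)-A(S_0)<\|S-S_0\|_{L^1}^2/i.
\]
Proposition \ref{prop} applies. By its last estimate, $E>0$ for large $i$ and $A(S)-A(S_0)\leq o(E)$. For $x\in\Sigma$ define
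\[
u(x)=\frac1{\sqrt E}\int_{-r}^r w(x,t)\,dt,\qquad p(x)=\frac1E\int_{-r}^r 2t\,w(x,t)\,dt.
\]
By \eqref{bulk}, both are bounded in $L^1(\Sigma)$. Since $\int_Mw=0$ and $J=1+O(|t|)$, \eqref{bulk} also gives
\begin{equation}\label{constraint}
\int_{S_0}u\to0,\qquad\int_{\Sigma\setminus S_0}|u|\to0.
\end{equation}
Insert \eqref{divX} in \eqref{identity} and divide by $E$. The first estimate in \eqref{bulk} disposes of the part outside $Z$ and of the terms of order $t^2$, leaving
\begin{equation}\label{expansion}
1-\frac12\int_{S_0}(q+\lambda)\,p=\frac{A(S)-A(S_0)}{E}+o(1)\leq o(1).
\end{equation}

\smallskip
\emph{The functions $u$ and $p$ converge.} Let $Y$ be a smooth compactly supported vector field on $\Sigma$, regarded as a field on $N$ independent of $t$. Let $g(t)$ be $1$ or $2t$. The field $gY/J$ is orthogonal to $\partial_t$ and has divergence $(g/J)\dv_\Sigma Y$. By \eqref{div}, Cauchy--Schwarz and \eqref{excess},
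\begin{equation}\label{bv}
\begin{split}
\Big|\int_\Sigma\Big(\int_{-r}^r gw\,dt\Big)\dv_\Sigma Y\,dx\Big|
&=\Big|\int_{S\cap N}\frac{g\,Y\cdot\nu'}{J}\Big|\\
&\leq\Big(2E\int_{S\cap N}\frac{g^2|Y|^2}{J^2}\Big)^{1/2}.
\end{split}
\end{equation}
The right side is at most $C\sqrt E\sup|Y|$ for $g=1$. By \eqref{excess} again, it is at most $CE\sup|Y|$ for $g=2t$. Thus $u$ and $p$ are bounded in $BV(\Sigma)$, and along a subsequence $u\to v$ and $p\to P$ in $L^1_{\rm loc}(\Sigma)$. Passing to the limit in \eqref{bv} for $g=1$ with the help of \eqref{weak}, we find
\[
\Big|\int_\Sigma v\dv_\Sigma Y\Big|\leq\Big(2\int_{S_0}|Y|^2\Big)^{1/2}.
\]
So $v$ has a weak gradient in $L^2(\Sigma)$ of norm at most $\sqrt2$. By \eqref{constraint}, $v$ vanishes outside $S_0$ and has mean zero. Therefore
\begin{equation}\label{v}
v\in W^{1,2}_0(S_0),\qquad\int_{S_0}v=0,\qquad\int_{S_0}|\nabla v|^2\leq2.
\end{equation}

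\smallskip
\emph{The limits satisfy $P=v^2$ on $S_0$.} The reason is that most normal segments cross $S$ exactly once. Let $f=w+1_{\{t<0\}}$ on $Z$, and let $\ell(x)$ be the total variation of the integer-valued function $f(x,\cdot)$ on $(-r,r)$. For $\varphi\in C_c^\infty(Z)$, formula \eqref{div} applied to $\varphi\,\partial_t/J$ reads
\[
\iint f\,\partial_t\varphi\,dx\,dt=\int_S\frac{\varphi\,\nu\cdot\partial_t}{J}.
\]
Hence, by slicing and \eqref{weak},
\begin{equation}\label{count}
\int_{S_0}\ell\leq\int_{S\cap N}\frac1J\to A(S_0).
\end{equation}
For $x$ outside a subset of $S_0$ of area $o(1)$ we have $\int_{-r}^r|w(x,t)|\,dt<r$. For such $x$, the function $f(x,\cdot)$ equals $1$ on a subset of $(-r,0)$ and $0$ on a subset of $(0,r)$, both of positive measure, so $\ell(x)\geq1$. As $\ell$ is integer valued, \eqref{count} forces $\ell(x)=1$ outside a further set of area $o(1)$. For the remaining $x$ we have $f(x,\cdot)=1_{\{t<h\}}$ for some $h=h(x)$, so $u(x)=h/\sqrt E$ and $p(x)=h^2/E$. Thus $p-u^2\to0$ in measure on $S_0$, and $P=v^2$.

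\smallskip
Now \eqref{expansion} and \eqref{v} give
\[
\int_{S_0}|\nabla v|^2\leq2\leq\int_{S_0}(q+\lambda)v^2.
\]
So $v\neq0$ and $Q(v)\leq\lambda\int_{S_0}v^2$, which contradicts \eqref{stable}.
\end{proof}

\begin{remark}
The condition $\int_Mw=0$ served only to subtract $H$ in \eqref{identity} and to give $v$ mean zero. It can therefore be dropped when $H=0$ and $Q$ is positive on all nonzero functions vanishing on $\partial S_0$. This recovers \cite[Rmk.~1]{MR}.
\end{remark}

\begin{remark}
For the triply periodic surfaces in \cite[Rmk.~2]{MR} one needs the theorem modulo isometries. Let $S_0=\partial\Omega_0$. Choose Killing fields $K_1,\dots,K_m$ whose normal components $k_j$ form an $L^2(S_0)$-orthonormal basis for the normal components of all Killing fields. Assume only that $Q(v)>0$ for $v\neq0$ of mean zero and orthogonal to the $k_j$. Extend each $k_j$ smoothly to $M$. The proof above applies to competitors with $\int_Mwk_j=0$ for all $j$, because these conditions give $\int_{S_0}vk_j=0$ just as in \eqref{constraint}.

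Any competitor close to $S_0$ can be moved to satisfy these conditions. For small $a\in\mathbb R^m$, let $\Phi_a$ be the time-one flow of $\sum a_jK_j$. The competitor $\Phi_a(S)$ corresponds to $w_a=(1_{\Omega_0}+w)\circ\Phi_a^{-1}-1_{\Omega_0}$, and by the divergence theorem
\[
\int_Mw_ak_j=\int_{\Omega_0}(k_j\circ\Phi_a-k_j)+\int_Mw\,(k_j\circ\Phi_a)=a_j+O\big(|a|^2+\|w\|_{L^1}\big).
\]
By Brouwer's theorem these integrals all vanish for some $|a|\leq C\|w\|_{L^1}$, and then $\|w_a\|_{L^1}\leq C\|w\|_{L^1}$. Hence $A(S)\geq A(S_0)+c\,\|\Phi_a(S)-S_0\|_{L^1}^2$, and $S_0$ is the unique minimizer up to isometries in an $L^1$ neighborhood.
\end{remark}

\end{document}
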